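# A short proof of the Laplacian $S_{n,n}$ conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained, computer-free proof of Johnston's theorem that no simple graph on $n\ge2$ vertices has Laplacian spectrum $\{0,1,\dots,n-1\}$. The main step is an inequality between the $\ell^1$-norms of two eigenvectors. It leads to a more general result: if $n\ge12$ and $1$ is a Laplacian eigenvalue of both a graph and its complement, then one of the two graphs has a vertex of degree at most $1$.

## 1. Introduction

Graphs are finite and simple. We write $\overline G$ for the complement of $G$, and $0=\lambda_1(G)\le\dots\le\lambda_n(G)$ for the Laplacian eigenvalues of $G$. The following statement is the $S_{n,n}$ conjecture of Fallat, Kirkland, Molitierno and Neumann [2].

**Theorem 1** (Johnston [5]). *For $n\ge2$, no graph on $n$ vertices has Laplacian spectrum $\{0,1,\dots,n-1\}$.*

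**Previous work.** The statement was proved in [2] for $n\le11$, for prime $n$, and for $n\equiv2,3\pmod4$. Goldberger and Neumann [4] proved it for $n\ge6{,}649{,}688{,}933$. Johnston, Plosker and Varona [6] settled $n=12$ by computer enumeration.

Johnston [5] gave the only complete proof that we know of. It uses the results of [2, 6] and has two further parts.

- The orders $16,20,21,24,25,28$ are excluded by checking about $1.5\times10^9$ degree sequences against about $10^4$ linear programming certificates.
- For $n\ge32$, it is shown that no graph has $\lambda_2(G)=\lambda_2(\overline G)=1$ and $\lambda_3(G),\lambda_3(\overline G)\ge2$. This takes a long series of eigenvector estimates and five sum-of-squares certificates.

**What is new.** We prove Theorem 1 for all $n$ by hand, using only basic linear algebra and none of the results above. All orders $n\ge12$ are handled at once by the following new theorem.

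**Theorem 2.** *Let $G$ be a graph on $n\ge12$ vertices such that $G$ and $\overline G$ both have minimum degree at least $2$. Then $1$ is not a Laplacian eigenvalue of both $G$ and $\overline G$.*

With Lemma 5 below, this shows that no graph on $n\ge12$ vertices has $\lambda_2(G)=\lambda_2(\overline G)=1$. It therefore lowers the threshold in [5, Theorem 4.2] from $32$ to $12$ and removes the hypothesis on $\lambda_3$. Some lower bound on $n$ is needed: the $6$-cycle with a chord joining opposite vertices has spectrum $\{0,1,2,3,3,5\}$ [5]. For $n\le11$, Theorem 1 reduces to the $5$-cycle and three degree sequences, which we exclude directly.

**Sources of ideas.** Like Johnston [5], we compare eigenvectors of $G$ and $\overline G$ for the eigenvalue $1$ and examine their extreme entries. His comparison builds on Einollahzadeh and Karkhaneei [1] and uses a quartic identity for Euclidean unit vectors. We instead normalize in the maximum norm and split the eigenvectors into positive and negative parts, a device familiar from Fiedler's nodal theorem [3]. This gives the key inequality, Lemma 3. The degree bounds and trace identities in Section 5 go back to [2] and are reproved here.

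## 2. Eigenvectors for the eigenvalue 1

Let $G$ have vertex set $V$, with $|V|=n$. Write $N(v)$, $d(v)$ and $L$ for the neighborhoods, degrees and Laplacian matrix of $G$. Write $\overline N(v)$, $\overline d(v)$ and $\overline L$ for those of $\overline G$. Then
$$L+\overline L=nI-J,$$
where $J$ is the all-ones matrix. For $z\in\mathbb R^V$ and $S\subseteq V$, put $z(S)=\sum_{v\in S}z_v$. Define $z^+=\max(z,0)$ and $z^-=\max(-z,0)$ entrywise.

Suppose that $Lx=x$ and $\max_v|x_v|=1$. Then $x(V)=0$, so we can put
$$\sigma=x^+(V)=x^-(V).$$
The eigenvalue equation at $v$, together with $x(V)=0$, gives
$$x(N(v))=(d(v)-1)\,x_v,\qquad x(\overline N(v))=-d(v)\,x_v. \tag{1}$$
Since $|x(S)|\le\sigma$ for every $S$, and $2\sigma=\sum_v|x_v|\le n$, we have
$$d(v)\,|x_v|\le\sigma\le n/2. \tag{2}$$

Because $(I-L)x=0$, we can define
$$\varphi=(I-L)x^+=(I-L)x^-.$$
Reading off the entry at $v$ gives
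$$\varphi_v=f(N(v))=\sigma-f(\overline N(v))\qquad\text{whenever } f\in\{x^+,x^-\}\text{ and } f_v=0. \tag{3}$$
At each vertex at least one of $x^+,x^-$ vanishes, and the columns of $L$ sum to zero. Hence
$$\varphi\ge0,\qquad \varphi(V)=\sigma. \tag{4}$$

Suppose also that $\overline Ly=y$ and $\max_v|y_v|=1$. Put $\tau=y^+(V)=y^-(V)$ and $\psi=(I-\overline L)y^+=(I-\overline L)y^-$. The same facts for $\overline G$ read:
$$y(\overline N(v))=(\overline d(v)-1)\,y_v,\qquad y(N(v))=-\overline d(v)\,y_v, \tag{1'}$$
$$\overline d(v)\,|y_v|\le\tau\le n/2, \tag{2'}$$
$$\psi_v=g(\overline N(v))=\tau-g(N(v))\qquad\text{whenever } g\in\{y^+,y^-\}\text{ and } g_v=0, \tag{3'}$$
$$\psi\ge0,\qquad \psi(V)=\tau. \tag{4'}$$

## 3. The key inequality

**Lemma 3.** *Let $x,y$ be as in Section 2, and let $c$ be the smallest of the four inner products $\langle f,g\rangle$ with $f\in\{x^+,x^-\}$ and $g\in\{y^+,y^-\}$. Then*
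$$\varphi_v+\psi_v\ge c\quad\text{for all } v\in V, \tag{5}$$
*and*
$$(\sigma-1-c)(\tau-1-c)\le1. \tag{6}$$

*Proof.* All entries of $x^\pm$ and $y^\pm$ lie in $[0,1]$. Given $v$, choose $f\in\{x^+,x^-\}$ and $g\in\{y^+,y^-\}$ with $f_v=g_v=0$. Every other vertex lies in $N(v)$ or $\overline N(v)$, so (3) and (3') give
$$\varphi_v+\psi_v=f(N(v))+g(\overline N(v))\ge\langle f,g\rangle\ge c.$$
This is (5).

Now choose $f,g$ instead so that $\langle f,g\rangle=c$. Since $L+\overline L=nI-J$,
$$\langle\varphi,g\rangle+\langle\psi,f\rangle=f^{T}(2I-L-\overline L)g=\sigma\tau-(n-2)c.$$
Using (4), (4') and (5), we obtain
$$\begin{aligned}
\sigma+\tau-\sigma\tau+(n-2)c
&=\sum_v\bigl[\varphi_v(1-g_v)+\psi_v(1-f_v)\bigr]\\
&\ge\sum_v(\varphi_v+\psi_v)(1-f_v)(1-g_v)\\
&\ge c\,(n-\sigma-\tau+c).
\end{aligned}$$
The terms $nc$ cancel, and what remains rearranges to (6). ∎

## 4. Proof of Theorem 2

Suppose that $G$ is a counterexample, and take $x,y$ as in Section 2. Since both graphs have minimum degree at least $2$, (2) and (2') give $\sigma,\tau\ge2$. The hypotheses are symmetric under exchanging $(G,x)$ with $(\overline G,y)$.

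**Lemma 4.** *We have $\sigma<3$ and $\tau<3$.*

*Proof.* By symmetry it suffices to rule out $\tau\ge3$, so suppose that $\tau\ge3$. Summing (5) over $V$ gives $nc\le\sigma+\tau\le n$, so $c\le1$.

If $\sigma\ge3$, both factors in (6) are at least $1$, so both equal $1$. Then $\sigma=\tau=3$ and $c=1$, which gives $n\le6$, a contradiction.

So $2\le\sigma<3$. Choose $p$ with $|x_p|=1$. Then $d(p)=2$ by (2), and therefore $\psi_p\ge\tau-2$ by (3'). Summing (5) over $v\ne p$ gives
$$11c\le(n-1)c\le\sigma+\tau-\psi_p\le\sigma+2.$$
Hence
$$(\sigma-1-c)(\tau-1-c)\ \ge\ \frac{(10\sigma-13)(20-\sigma)}{121}\ \ge\ \frac{126}{121},$$
because the middle expression is increasing on $[2,3]$. This contradicts (6). ∎

We now find four vertices on which $\psi$ sums to more than $\tau$, contradicting (4').

**Step 1: the extreme vertices.** After changing the signs of $x$ and $y$ if necessary, choose $p,q$ with $x_p=y_q=1$. By Lemma 4, (2) and (2'), we have $d(p)=\overline d(q)=2$. In particular $d(q)=n-3\ge9$, so $p\ne q$. Exchanging $(G,x,p)$ with $(\overline G,y,q)$ if necessary, we may assume that $p$ and $q$ are adjacent in $G$. From now on, adjacency refers to $G$. Write
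$$N(p)=\{q,w\},\qquad \overline N(q)=\{s,t\},\qquad \alpha=x_q.$$

By (1) at $p$ and (1') at $q$,
$$\alpha+x_w=1,\qquad y_s+y_t=1.$$
No entry exceeds $1$, so $\alpha,y_s,y_t\ge0$. By (1) at $q$,
$$9\alpha\le(n-3)\alpha=-x_s-x_t\le2. \tag{7}$$
Thus $x_w\ge7/9$. Now (2) gives $d(w)<27/7$, so $d(w)\le3$.

**Step 2: neither $s$ nor $t$ is equal or adjacent to $w$.** Suppose otherwise. After exchanging $s$ and $t$ if necessary, there are two possibilities.

- We have $w=t$. Then $x_t=1-\alpha$.
- We have $w\notin\{s,t\}$, and $w$ is adjacent to $t$. Then $N(w)=\{p,q,t\}$, and (1) at $w$ gives $x_t=1-3\alpha$.

In both cases $x_t\ge1-3\alpha$. Since $x_s\ge-1$, (7) gives $9\alpha\le3\alpha$. So $\alpha=0$, $x_t=1$ and $x_s=-1$. By (2), both $s$ and $t$ have degree $2$. The second equation in (1') then gives $|y_s|,|y_t|\le2/(n-3)\le2/9$, contradicting $y_s+y_t=1$.

**Step 3: the contradiction.** By Step 2, the vertices $p,q,w,s,t$ are distinct, and there are no edges between $\{p,w\}$ and $\{s,t\}$. Also, $N(w)$ consists of $p$, $q$ and at most one other vertex. Put $\delta=-y_p$. By (1') at $p$,
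$$(n-3)\delta=1+y_w\ge0.$$

If $y_w\le0$, then (3') gives
$$\psi_p=\tau-1,\qquad \psi_w\ge y_s+y_t=1,\qquad \psi_s\ge\delta+|y_w|>0.$$
These sum to more than $\tau$.

If $y_w>0$, then $\delta>0$ and $\tau\ge y_q+y_s+y_t+y_w=2+y_w$. Now (3') gives
$$\psi_p=\tau-1-y_w\ge1,\qquad \psi_w=\tau-y^-(N(w))\ge\tau-\delta-1,\qquad \psi_s,\psi_t\ge\delta.$$
These sum to at least $\tau+\delta>\tau$.

Both cases contradict (4'). This proves Theorem 2. ∎

## 5. Proof of Theorem 1

**Lemma 5.** *If $\lambda_2(G)=\lambda_2(\overline G)=1$, then $2\le d(v)\le n-3$ for every vertex $v$.*

*Proof.* Both graphs are connected, so all degrees lie between $1$ and $n-2$. In particular $n\ge3$. Suppose that $v$ has a single neighbor $u$. Let $z$ equal $n-2$ at $v$, $0$ at $u$, and $-1$ elsewhere. Then $z(V)=0$ and
$$z^TLz=(n-2)^2+d(u)-1<(n-2)^2+(n-2)=z^Tz.$$
This contradicts $\lambda_2(G)=1$. The same argument applies to $\overline G$. ∎

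Suppose that $G$ has spectrum $\{0,1,\dots,n-1\}$, where $n\ge2$. Since $L+\overline L=nI-J$, so does $\overline G$. By Lemma 5 all degrees lie in $[2,n-3]$, so $n\ge5$. By Theorem 2, $n\le11$.

The sum $\sum_vd(v)=\operatorname{tr}L=n(n-1)/2$ is even, so $n\in\{5,8,9\}$. If $n=5$, then $G$ is the $5$-cycle, which has repeated eigenvalues. So $n\in\{8,9\}$.

The numbers $\varepsilon_v=d(v)-(n-1)/2$ sum to zero. From
$$\sum_v\bigl(d(v)^2+d(v)\bigr)=\operatorname{tr}L^2=\frac{n(n-1)(2n-1)}6$$
we get $\sum_v\varepsilon_v^2=n(n-1)(n-5)/12$.

- For $n=8$ this sum is $14$, and $|\varepsilon_v|\in\{\frac12,\frac32\}$. So exactly six of the $|\varepsilon_v|$ equal $\frac32$.
- For $n=9$ it is $24$, and $|\varepsilon_v|\in\{0,1,2\}$. So the $|\varepsilon_v|$ consist of five $2$'s and four $1$'s, or of six $2$'s and three $0$'s.

Since $\sum_v\varepsilon_v=0$, the degree sequence is, up to complementation, one of
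$$(2,2,2,3,4,5,5,5),\qquad(2,2,2,3,5,5,5,6,6),\qquad(2,2,2,4,4,4,6,6,6).$$

**The first two sequences.** Let $A$ be the set of the four vertices of degree at most $3$, and let $B=V\setminus A$. Writing $e(S)$ for the number of edges inside $S$, we have in both cases
$$e(B)-e(A)=\frac12\Bigl(\sum_{v\in B}d(v)-\sum_{v\in A}d(v)\Bigr)=\binom{|B|}2-1.$$
So $A$ is independent or $B$ is a clique. Replacing $G$ by $\overline G$ in the latter case, we obtain an independent set $U$ whose vertices have degrees $(2,2,2,3)$ or $(2,2,3,3,3)$.

Let $W$ be the space of vectors that are supported on $U$ and orthogonal to the eigenvectors for $0$, $1$ and $2$. Then $\dim W\ge|U|-3$. Every $z\in W$ satisfies
$$3z^Tz\le z^TLz=\sum_{v\in U}d(v)z_v^2\le3z^Tz.$$
Equality holds throughout, so $Lz=3z$ and $z$ vanishes at the vertices of degree $2$.

If $|U|=4$, a nonzero $z\in W$ has exactly one nonzero entry, contradicting $z(V)=0$. If $|U|=5$, the eigenvalue $3$ is repeated, which is also a contradiction.

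**The third sequence.** Let $A,M,B$ be the sets of vertices of degree $2,4,6$ respectively. Complementation preserves this degree sequence and exchanges $A$ with $B$. We may therefore assume that at least five of the nine pairs between $A$ and $B$ are edges. The degrees in $A$ sum to $6$. So every vertex of $A$ has both neighbors in $B$, with at most one exception, which has one neighbor in $B$ and one in $M$.

Take $x$ as in Section 2. Each $v\in B$ has $\overline d(v)=2$, so $\varphi_v\ge\sigma-2$ by (3). Then (4) gives $3(\sigma-2)\le\sigma$, that is, $\sigma\le3$. By (1) and (2):

- $|x_v|\le3/4$ for $v\in M$;
- $|x_v|\le1/3$ for $v\in B$;
- $|x_v|\le2/3$ for each $v\in A$ with both neighbors in $B$.

So exactly one vertex $p$ has $|x_p|=1$. It is the exceptional vertex of $A$, with neighbors $b\in B$ and $m\in M$, say.

Because $p$ is unique, the inequalities $\varphi_v\ge\sigma-2$ above are strict. Hence $\sigma<3$ and $|x_m|<3/4$. The two vertices of $\overline N(b)$ differ from $p$, so (1) gives $6|x_b|\le2\cdot\frac34$. Finally, (1) at $p$ gives
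$$1=|x_b+x_m|<\tfrac14+\tfrac34=1.$$
This contradiction proves Theorem 1. ∎
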